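\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\loba}{\mathrm{J\kern-1pt I}}
\newcommand{\st}{{*}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title[Non-arithmetic cusped orbifolds below the first limit volume]{The non-arithmetic cusped hyperbolic 3-orbifolds\\ below the first limit volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all non-arithmetic cusped hyperbolic 3-orbifolds of volume less than $\frac54\loba(\frac\pi3)\approx0.422892$, which is the first accumulation point of their volumes. They form two infinite families of Coxeter prisms together with 24 further orbifolds. This identifies the $n$-th smallest volume for every $n$; the case $n=1$ is a theorem of Drewitz and Kellerhals. We also obtain the two smallest orientable examples, the smallest example with several cusps, and the smallest one with a non-rigid cusp.

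\smallskip\noindent\textbf{Keywords.} Hyperbolic orbifold, non-arithmetic lattice, Coxeter polyhedron, horoball packing, volume spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Let $\HH^3$ denote hyperbolic 3-space, realised as the upper half space $\CC\times\mathbb R_{>0}$. By a cusped hyperbolic 3-orbifold we mean a non-compact quotient $V=\HH^3/\Gamma$ of finite volume, orientable or not, by a discrete group of isometries. If $\infty$ is a parabolic fixed point of $\Gamma$, the images of a maximal horoball at $\infty$ form a doubly periodic pattern. B\"or\"oczky's density theorem \cite{Boer} converts information about this pattern into lower bounds for the volume of $V$.

In this way Meyerhoff \cite{Mey2} proved that the Coxeter group $[3,3,6]$ has the least covolume. Adams found the six smallest cusped orbifolds \cite{Adams1} and the three smallest orientable ones with a non-rigid cusp \cite{Adams2}. All of these are arithmetic; see \cite{NR,DK}. Drewitz and Kellerhals \cite{DK} showed that the unique smallest \emph{non-arithmetic} cusped orbifold is $\HH^3/[5,3,6]$, of volume $0.1715\ldots$. As far as we know, neither the second smallest one nor the smallest orientable one has been determined.

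Orbifold volumes are well ordered \cite{DM}, so one may ask for the $n$-th smallest volume of a non-arithmetic cusped orbifold. We answer this question for all $n$. Let $\loba$ be Lobachevsky's function, and put
\[
v_\infty=\tfrac54\loba(\tfrac\pi3)=0.422892\ldots .
\]
For a Coxeter polyhedron $P$, write $W_P$ for its reflection group. The polyhedra in the following statement are described in Section \ref{Coxeter}; ultraideal vertices are always truncated.

\begin{theorem*}
A cusped hyperbolic 3-orbifold $\HH^3/\Gamma$ is non-arithmetic and of volume less than $v_\infty$ if and only if $\Gamma$ is conjugate to
\begin{enumerate}
\item one of the groups $W_P\rtimes H$ of Table \ref{list}, where $H$ is the symmetry group of $P$, or
\item one of the six subgroups of index two in the groups belonging to $P=[5,3,6]$ and $P=[(3,3,3,6)]$.
\end{enumerate}
The groups in \textup{(1)} are maximal and pairwise incommensurable. In particular, $v_\infty$ is the smallest accumulation point of the volumes of non-arithmetic cusped hyperbolic 3-orbifolds.
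\end{theorem*}

\begin{table}[ht]
\centering
\begin{tabular}{llccl}
\toprule
$P$&$k$&$|H|$&cusp&volume\\
\midrule
$[k,3,6]$&$5$ and $k\ge7$&1&$\st632$&$0.1715,\ 0.3178,\ 0.3470,\ 0.3648,\ \ldots\nearrow v_\infty$\\
$[k,6,3]$&$k\ge5$&1&$\st632$&$0.3599,\ 0.3806,\ \ldots\nearrow v_\infty$\\
$[(3,k,3,6)]$&$3,4,5$&2&$\st632$&$0.1821,\ 0.2629,\ 0.3365$\\
$G_1$&&1&$\st632$&$0.4064$\\
$[(3,4,4,4)]$&&2&$\st442$&$0.2781$\\
$[k,4,4]$&$5,7,8$&1&$\st442$&$0.3408,\ 0.4037,\ 0.4172$\\
$Z(k)$&$3,4,5$&8&$4\st2$&$0.3401,\ 0.3876,\ 0.4115$\\
$Q(3,5)$&&1&$\st2222$&$0.3323$\\
$G_2$&&1&$\st2222$&$0.4036$\\
$E(5)$&&2&$\st2222$&$0.4069$\\
$D(k,2)$&$5,7,8$&2&$2\st22$&$0.3651,\ 0.4092,\ 0.4204$\\
$G_3$&&2&$2\st22$&$0.3749$\\
\bottomrule
\end{tabular}
\medskip
\caption{The maximal non-arithmetic non-cocompact lattices of covolume $<v_\infty$}\label{list}
\end{table}

\begin{corollary*}
Among non-arithmetic cusped hyperbolic 3-orbifolds, the following are uniquely determined.
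\begin{enumerate}
\item The second smallest one is the quotient by $[(3,3,3,6)]\rtimes C_2$, of volume $\approx0.1821$.
\item The two smallest orientable ones are the quotients by the rotation subgroups of $[5,3,6]$ and $[(3,3,3,6)]\rtimes C_2$, of volumes $\approx0.3430$ and $\approx0.3641$. All other orientable ones have volume at least $v_\infty$.
\item The smallest one with more than one cusp is $\HH^3/[(3,3,3,6)]$, of volume $\approx0.3641$.
\item The smallest one with a non-rigid cusp is the Coxeter pyramid $Q(3,5)$, of volume $\approx0.3323$.
\end{enumerate}
\end{corollary*}

Many of the polyhedra in Table \ref{list} are familiar: see \cite{JKRT1,JKRT2} for tetrahedra, \cite{DK,DDK} for prisms and \cite{KU} for pyramids. Our contribution is the completeness of the list. As in \cite{Adams1,DK}, the proof is organised by the position of the full-sized horoballs, but it does not use the classifications obtained there. We replace the density bound by a volume inequality of the kind used for manifolds in \cite{CM,GMM}. We combine it with the decomposition of $\Gamma$ into its reflection subgroup and the stabiliser of a chamber, which makes most parameters of a horoball pattern discrete.

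Section \ref{background} introduces the polyhedra and their volumes and collects the facts about horoballs and mirrors that we need. Section \ref{proof} contains the proof of the Theorem, and Section \ref{final} some closing comments.

\section{Cusped hyperbolic 3-orbifolds and Coxeter polyhedra}\label{background}

\subsection{Cusps}
Let $\Gamma$ be a lattice with parabolic fixed point $\infty$, and $V=\HH^3/\Gamma$. By Margulis' theorem \cite[Theorem 10.3.5]{MR}, a non-arithmetic lattice has finite index in its commensurator. We call it \emph{maximal} if the two coincide. A maximal lattice contains the normaliser of each of its subgroups of finite index.

The stabiliser $\Gamma_\infty$ is one of the 17 plane crystallographic groups; let $F\subset\CC$ be a fundamental domain. We use Conway's symbols, in which digits before a star are the orders of rotation centres off the mirrors, and digits after it are those of the corners. Normalise so that the $\Gamma$-images of $B_\infty=\{t\ge1\}$ have disjoint interiors and some of them touch. Other cusps of $V$, if any, are ignored. The density theorem \cite{Boer,Mey1} says that $\frac12\area F\le\frac{\sqrt3}{6\loba(\pi/3)}\vol V$. Hence
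\begin{equation}\label{area}
\vol V<v_\infty\quad\Longrightarrow\quad\area F<\tfrac{5\sqrt3}{12}<0.7217 .
\end{equation}

\subsection{Coxeter polyhedra}\label{Coxeter}
Write $S(z,\rho)$ for the hemisphere with centre $z$ and radius $\rho$. Our polyhedra consist of the points over a polygon $\Delta\subset\CC$ lying outside certain hemispheres. We identify a side of $\Delta$ with the vertical wall over it. The entries of the Gram matrix are the numbers $-c$, where
\[
c=\frac{|z-z'|^2-\rho^2-\rho'^2}{2\rho\rho'}\quad\text{for two hemispheres},\qquad c=\frac\delta\rho\quad\text{for a hemisphere and a side}.
\]
Here $\delta$ is the distance from $z$ to the side, counted positively towards $\Delta$. Two distinct walls of a Coxeter polyhedron satisfy
\begin{equation}\label{C}
c\in\cC:=\{\cos\tfrac\pi k\mid k\ge2\}\cup[1,\infty)=\{0,\tfrac12,\tfrac1{\sqrt2},\ldots\}\cup[1,\infty).
\end{equation}

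The orthoschemes $[k,3,6]$, $[k,6,3]$ and $[k,4,4]$ lie over a right-angled triangle. Their hemisphere is centred at a corner of angle $\frac\pi6$, $\frac\pi3$ and $\frac\pi4$, respectively, and meets the opposite side at the angle $\frac\pi k$. The symbol $[(p,q,r,s)]$ denotes the tetrahedron with that cyclic Coxeter graph. The prism $G_1$ is obtained by gluing $[7,3,6]$ to $[7,3,3]$ along their truncation triangles. The remaining polyhedra are as follows.
\begin{itemize}
\item $Q(k,l)$: $\Delta=[0,\cos\frac\pi k]\times[0,\cos\frac\pi l]$, with $S(0,1)$.
\item $D(k,m)$: $\Delta=[0,a]\times[0,b]$, with $S(0,1)$ and $S(a+ib,1)$, where $a=\cos\frac\pi k$ and $a^2+b^2=2+2\cos\frac\pi m$.
\item $E(k)$: $\Delta=[0,a]\times[0,b]$, with $S(a,a)$ and $S(ib,b)$, where $2a^2=\cos\frac\pi k$ and $2ab=1$.
\item $Z(k)$: $\Delta=[-\cos\theta,\cos\theta]^2$, with the four hemispheres $S(i^je^{i\theta},1)$, where $\cos\theta-\sin\theta=\cos\frac\pi k$.
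\item $G_2$: $\Delta=[-\frac12,\frac1{\sqrt2}]\times[0,\frac12]$, with $S(0,1)$.
\item $G_3$: $\Delta=[-\frac12,\frac{1+\sqrt7}2]\times[0,\frac12]$, with $S(0,1)$ and $S(\frac{\sqrt7+i}2,1)$.
\end{itemize}
The groups $H$ of order two in Table \ref{list} are generated by half-turns. For the trapezohedron $Z(k)$, the group $H$ is generated by $z\mapsto iz$ and a half-turn exchanging the ideal vertices $0$ and $\infty$.

By Vinberg's criterion \cite[pp.~226--227]{V2}, a non-compact Coxeter polyhedron of finite volume is arithmetic if and only if all cyclic products of entries of twice its Gram matrix are rational integers. It shows that
\begin{equation}\label{arith}
\begin{gathered}
[4,6,3],\ [6,4,4],\ Q(3,3),\ Q(3,4),\ Q(3,6),\ Q(4,4),\ E(3),\ E(4),\ E(\infty),\\
D(3,2),\ D(4,2),\ D(6,2),\ D(3,3),\ D(3,\infty)\quad\text{are arithmetic.}
\end{gathered}
\end{equation}
Of the 23 non-compact Coxeter tetrahedra, exactly six are non-arithmetic \cite{JKRT2}: the five in Table \ref{list} and a double of $[5,3,6]$. The other polyhedra in the table are non-arithmetic as well. Each has an angle $\frac\pi k$ with $k=5$ or $k\ge7$, except for $[6,6,3]$, $G_2$, $G_3$, $Z(3)$ and $Z(4)$. Up to sign, these have the cyclic products $\frac92$, $2\sqrt2$, $8+2\sqrt7$, $8+2\sqrt7$ and $8+4\sqrt3$.

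\subsection{Volumes}\label{volumes}
Consider a right-angled triangle with an angle $\gamma$ at $0$ and adjacent leg $\cos\alpha$. The region over it and outside $S(0,1)$, truncated if necessary, has volume
\[
\tfrac14\big\{\loba(\alpha+\gamma)-\loba(\alpha-\gamma)+2\loba(\tfrac\pi2-\gamma)\big\};
\]
see \cite{K0} and \cite[Section 2.3]{DK}. With $\alpha=\frac\pi k$ and $\gamma=\frac\pi6,\frac\pi3,\frac\pi4$ this is the volume of $[k,3,6]$, $[k,6,3]$, $[k,4,4]$. The first two tend to $v_\infty$ as $k\to\infty$, while $\vol[9,4,4]>0.426$. Dissection yields
\[
\begin{array}{c|ccccccc}
P&Q(3,3)&Q(3,4)&Q(3,5)&Q(3,6)&Q(4,4)&D(3,4)&D(4,3)\\\hline
\vol P&0.152661&0.250960&0.332327&v_\infty&0.457983&0.870&1.05
\end{array}
\]
The formula of \cite{K0} for truncated orthoschemes gives $\vol[7,3,3]\approx0.0886$ and $\vol[3,7,3]\approx0.2790$.

By Schl\"afli's formula, the volume in each of our families increases when a dihedral angle decreases. The edges of angle $\alpha=\frac\pi k$ in $D(k,2)$ and $Z(k)$ have length $\operatorname{arsinh}(\sin\alpha)$, and the one in $E(k)$ has length $\operatorname{arcosh}(1/\cos\alpha)$. Put $J(\alpha)=\int_0^\alpha\operatorname{arsinh}(\sin t)\,dt$. Integrating from $\alpha=0$, we obtain
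\begin{gather*}
\tfrac12\vol D(k,2)=\loba(\tfrac\pi4)-\tfrac12J(\alpha),\qquad\tfrac18\vol Z(k)=\loba(\tfrac\pi4)-\tfrac14J(\alpha),\\
\tfrac12\vol E(k)=\tfrac12\big\{\loba(\tfrac\pi4+\tfrac\alpha2)+\loba(\tfrac\pi4-\tfrac\alpha2)\big\}.
\end{gather*}
These numbers are less than $v_\infty$ precisely for $k\le8$, $k\le5$ and $k\le5$, respectively.

\subsection{Horoball geometry}\label{horo}
A \emph{ball} $(z,r)$ is a $\Gamma$-image of $B_\infty$ with base point $z\in\CC$ and Euclidean diameter $r^2$. We call $r$ its \emph{size}. Its bisector with $B_\infty$ is $S(z,r)$. The sizes form a discrete subset of $(0,1]$, and balls of size $1$ are \emph{full-sized}. Let $X$ be the set of their base points and $R$ the covering radius of $X$. Let $d$ be the least distance \emph{greater than} $1$ between points of $X$, and let $1/e_2$ be the second largest size. A ball is \emph{deep} if its base point has distance at least $1$ from $X$.

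For two horoballs put $\ell=\exp(\frac12\operatorname{dist})$. Then
\[
\ell\big(B_\infty,(z,r)\big)=\frac1r,\qquad\ell\big((z,r),(z',r')\big)=\frac{|z-z'|}{rr'} .
\]
Since $\ell$ is $\Gamma$-invariant, any two distinct images of $B_\infty$ satisfy
\begin{equation}\label{gap}
\ell=1\quad\text{or}\quad\ell\ge e_2 .
\end{equation}
In particular, two distinct balls of size $r$ are based at distance at least $r^2$. Comparing a ball $(z,r)$ with a mirror image, we get
\begin{equation}\label{mirror}
r^2\le2\delta\qquad\text{and}\qquad r^2\le|z-p|^2-1 ,
\end{equation}
the first if $z$ has distance $\delta>0$ from a mirror of $\Gamma_\infty$, the second if $S(p,1)$ is a mirror of $\Gamma$ and $|z-p|>1$. Moving a horoball to $B_\infty$ shows:
\begin{equation}\label{touch}
\text{if two images of $B_\infty$ touch a third one, their $\ell$ is a distance between points of $X$.}
\end{equation}

For $p\in X$, an element $g\in\Gamma$ with $g(p)=\infty$ has the form $g(z)=q+\varepsilon/\sigma(z-p)$, where $q\in X$, $|\varepsilon|=1$, and $\sigma$ is the identity or complex conjugation. It maps $(z,r)$ to a ball of size $r/|z-p|$. The stabilisers of $p$ and $q$ in $\Gamma_\infty$ have the same order. If only one orbit in $X$ has stabilisers of this order, we may take $q=p$, and then we call $g$ a \emph{flip} at $p$. For a flip at $0$ and non-zero $p,p'\in X$, the balls at $p$ and $g(p')$ coincide or have
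\begin{equation}\label{three}
\ell=|p\,\sigma(p')-\varepsilon| .
\end{equation}

The next lemma is a version of Adams' argument with disks of no tangency \cite{Adams1}.

\begin{lem}\label{derived}
Let $(z,r)$ be neither full-sized nor deep. Then $1/r=\ell(B,B')$ for a full-sized ball $B$ and a ball $B'$ of size greater than $r$, where $B'$ is full-sized only if $(z,r)$ touches a full-sized ball. Consequently $e_2=d$, or all balls of size $1/e_2$ are deep. Moreover $R\ge1/d$.
\end{lem}
\begin{proof}
Take $p\in X$ with $|z-p|<1$ and $g$ as above, and let $B,B'$ be the images of $B_\infty$ and $(z,r)$. For the last claim, note that there is a ball of size $1/d$, and that its base point has distance at least $1/d$ from $X$.
\end{proof}

The \emph{Ford region} $\Omega$ consists of the points outside the hemispheres of all balls. Given $y>0$, call a ball \emph{negligible} if it contributes no face of $\Omega$ reaching a height $t$ with $t^2>1/y$. This holds in particular if $r^2\le1/y$. The \emph{weight} $m$ of a $\Gamma_\infty$-orbit is the reciprocal of the order of its stabilisers. Put $\psi(u)=u-1-\log u$ for $u\ge1$ and $\psi(u)=0$ for $u\le1$. This function is convex and non-decreasing. The following inequality amounts to enlarging the cusp and subtracting the overlaps, as in \cite{CM,GMM}.

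\begin{lem}\label{lens}
For every $y>0$,
\[
2\vol V\ge y\area F-\pi\sum m\,\psi(yr^2),
\]
where the sum runs over the orbits of non-negligible balls.
\end{lem}
\begin{proof}
If $\Omega=\{t\ge f(z)\}$, then $2\vol V=\int_Ff^{-2}$. At almost every point $w$ with $f(w)^2>1/y$ we have $f(w)^2=r^2-|w-z|^2$ for a non-negligible ball $(z,r)$. The integral of $y-(r^2-|w-z|^2)^{-1}$ over the disk $|w-z|^2<r^2-1/y$ equals $\pi\psi(yr^2)$.
\end{proof}

We need two supplements. First, if $\rho^2\le\frac12$ and $|z|=\rho$, then
\begin{equation}\label{low}
S(z,\rho)\text{ lies outside }S(0,1)\text{ only at heights $t$ with }t^2\le1-\tfrac1{4\rho^2}.
\end{equation}
Secondly, if $0,\pm1\in X$, the face of the ball at $0$ lies over the strip $|\operatorname{Re}z|\le\frac12$. Its term $\pi\psi(y)$ may then be replaced by the integral $I(y)$ over the part of the disk within the strip. For $y=2$ the unit square is inscribed in the disk, so $2I(2)=\pi\psi(2)+2-8\vol Q(3,3)$. The derivative $I'(y)$ is the area of the domain of integration. This gives
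\begin{equation}\label{I}
I(y)\le0.8714+1.5243\,(y-2)\qquad(2\le y\le3).
\end{equation}

Let $\cO$ be $\ZZ[i]$ or $\ZZ[\zeta]$, where $\zeta=e^{i\pi/3}$, and let $n=4$ or $6$ be its number of units. Suppose that $X$ is a single orbit similar to $\cO$, with minimal distance $d$, and that $g$ is a flip at $0$. Let $\theta\in[0,\frac\pi n]$ be the least angle between a shortest vector of $X$ and the $g$-image of a shortest vector, and put $\lambda=d^2e^{i\theta}$. Below, \emph{honeycomb} and \emph{kagome} mean the vertex sets of the hexagonal and the trihexagonal tiling.

\begin{lem}\label{arithmetic}
The group $\Gamma$ is arithmetic if $X$ is a square lattice, a hexagonal lattice, a honeycomb or a kagome of minimal distance $1$. It is also arithmetic if $n=4$ and $\lambda\in\{1+i,2\}$, if $n=6$ and $\lambda\in\{3,2+2\zeta\}$, and if $n=6$, $\lambda=2+\zeta$, and $\Gamma_\infty$ and $g$ preserve orientation.
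\end{lem}
\begin{proof}
Let $\Gamma_1$ be generated by $\Gamma_\infty$ and the elements $g$. It has finite covolume, because the closed unit disks about $X$ cover $\CC$. For $\lambda=2+2\zeta$ use instead the disks belonging to the $g$-images of the shortest vectors, and their translates. In the first group of cases, place $X$ inside $\cO$. Each $g$ maps the nearest neighbours of $p$ to those of $q$, so $\varepsilon$ is a unit. Thus $\Gamma_1$ lies in the extension of $\mathrm{PGL}_2(\cO)$ by complex conjugation. In the other cases rescale so that $X=\cO$. Then this extension contains $\langle\Gamma_\infty,g\Gamma_\infty g^{-1}\rangle$, which has index at most two in $\Gamma_1$.
\end{proof}

\subsection{Horoballs and mirrors}\label{walls}
Suppose that $\Gamma_\infty$ contains reflections. Let $\Delta$ be a chamber for them; it is a strip, a rectangle or a triangle. Let $P$ be the chamber of the subgroup generated by all reflections of $\Gamma$ which contains the points high above $\Delta$. Then $\Gamma=W_P\rtimes H$, where the stabiliser $H$ of $P$ contains no reflection. A priori, $H$ may be infinite.

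A \emph{wall ball} is the mirror image of $B_\infty$ in a hemispherical wall of $P$. A \emph{vertex ball} is a ball $hB_\infty$ with $h\in H$. Its \emph{partner} $h^{-1}B_\infty$ has the same size. Balls of these two kinds are called \emph{$P$-balls}. By \eqref{C}, a $P$-ball is based in $\Delta$, and not in the open disk of any wall other than its own hemisphere.

\begin{lem}\label{Pballs}
Every ball which is not $\Gamma_\infty$-equivalent to a $P$-ball is negligible.
\end{lem}
\begin{proof}
The part of $\Omega$ over $\Delta$ lies in $P$. A face of $\Omega$ over $\Delta$ either lies in a wall of $P$ or meets the interior of $P$. In the second case, the points just beyond the face lie both in $P$ and in $\gamma(\Omega\cap P)$ for some $\gamma\in\Gamma$. Then $\gamma\in H$, and the face belongs to $\gamma B_\infty$.
\end{proof}

Let $(z,r)=hB_\infty$ have partner $(z',r)$. Then $h$ is the inversion in $S(z',r)$, followed by a Euclidean isometry with linear part $U$ taking $z'$ to $z$. Sides through $z'$ go to sides through $z$. A side at distance $\delta'>0$ from $z'$, with outer unit normal $\nu'$, goes to the wall
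\begin{equation}\label{image}
S(z+\rho\,U\nu',\rho),\qquad\rho=\frac{r^2}{2\delta'} .
\end{equation}
For a side with outer normal $\nu$ at distance $\delta$ from $z$, condition \eqref{C} therefore reads
\begin{equation}\label{star}
\frac{2\delta\delta'}{r^2}-\langle\nu,U\nu'\rangle\in\cC .
\end{equation}
If $z=z'$, then $U\ne1$, since $h$ is not a reflection. So $U$ is the reflection in the normal if $z=z'$ lies inside a side, and in the angle bisector if it is a corner.

Suppose that $z$ lies inside a side of length $l$, at distances $t_1,t_2$ from its ends, where $\Delta$ has the angles $\alpha_1,\alpha_2$. Use primes for $z'$, and match the ends by means of $U$. Put $x_{ij}=2t_it_j'/r^2$. For the adjacent sides, the numbers \eqref{star} are
\begin{equation}\label{cij}
c_{ii}=x_{ii}\sin\alpha_i\sin\alpha_i'-\cos(\alpha_i-\alpha_i'),\qquad c_{ij}=x_{ij}\sin\alpha_i\sin\alpha_j'-\cos(\alpha_i+\alpha_j')\quad(i\ne j).
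\end{equation}
We shall use
\begin{equation}\label{xij}
x_{ii}\ge1+\cot\alpha_i\cot\alpha_i',\qquad x_{11}x_{22}=x_{12}x_{21}=\frac{4t_1t_2t_1't_2'}{r^4},\qquad\frac{2ll'}{r^2}=\sum_{i,j}x_{ij}\ge\big(\sqrt{x_{11}}+\sqrt{x_{22}}\big)^2 .
\end{equation}

\begin{lem}\label{sizes}
\textup{(a)} A vertex ball based in the interior of $\Delta$ has $r^2\le\frac4{\sqrt{27}}\area\Delta$ if $\Delta$ is a triangle, and $r^2\le\frac1{\sqrt2}\area\Delta$ if $\Delta$ is a rectangle.

\textup{(b)} If $\Delta$ is a rectangle, a vertex ball not based at a corner has $r^2\le\area\Delta$.

\textup{(c)} If $\Delta$ is a rectangle of width $\frac12$, a $P$-ball not based at a corner is full-sized or has $r^2\le\frac12$.
\end{lem}
\begin{proof}
(a) The centres of the walls \eqref{image} lie in $\Delta$. They span a copy of the polar polygon of $\Delta$ with respect to $z'$, scaled by $r^2/2$. The product of the areas of $\Delta$ and its polar is at least $\frac{27}4$ for a triangle and at least $8$ for a rectangle.

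(b) On a side, \eqref{xij} gives $r^2\le ll'/2$. For the opposite sides, \eqref{star} gives $r^2\le2(\area\Delta)^2/ll'$. Multiply the two bounds.

(c) For a wall ball, apply \eqref{C} to a long side not containing its base point. If a vertex ball or its partner is based off the long sides, use \eqref{mirror} with $\delta\le\frac14$. Otherwise use \eqref{star} with $\delta=\delta'=\frac12$.
\end{proof}

\begin{lem}\label{cut}
Suppose that the sides of $\Delta$ and one or two further walls of $P$ bound a tetrahedron, a pyramid over a rectangle, or some $D(k,m)$, with all dihedral angles positive. Let $T$ be this polyhedron with its ultraideal vertices truncated. Then $T\subset P$, and distinct $H$-images of $T$ have disjoint interiors. Hence $\vol V\ge\vol T/|H_T|$, where $H_T$ is the stabiliser of $T$.
\end{lem}
\begin{proof}
Let $W'$ be generated by the reflections in the given walls. Then $W'T$ is the convex hull of the limit set of $W'$. Every other wall of $P$ bounds a half space containing $W'P$, hence this hull. So $T\subset P$, and each truncation triangle is a compact plane section of $P$ orthogonal to its boundary. Two such triangles are equal or disjoint, since otherwise their intersection would be a common perpendicular of two sides of a triangle. None of them cuts through $T$, because any three of the given walls which meet pairwise surround a vertex of $T$, possibly a truncated one. The claim follows.
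\end{proof}

If $\Delta$ is a rectangle, $\infty$ is the only four-valent vertex of $T$, so $H_T$ fixes it.

\section{Proof of the Theorem}\label{proof}

Until Section \ref{end}, $\Gamma$ is a maximal non-arithmetic lattice with $\vol V<v_\infty$. We say that a configuration is \emph{excluded} if it makes $\Gamma$ arithmetic or gives $2\vol V\ge2v_\infty=0.84578\ldots$.

\subsection{The position of the full-sized balls}
Let $M$ be the total weight of $X$, and let $A=\area F/M$ be the area per point of $X$. The densest disk packing gives $A\ge\frac{\sqrt3}2$, so $M<\frac56$ by \eqref{area}. We write
\[
x=d^2,\qquad\Phi(y)=Ay-\pi\psi(y).
\]
If all smaller balls are negligible, Lemma \ref{lens} reads $2\vol V\ge M\Phi(y)$. For $M=\frac12,\frac14,\frac16$, the values of $\Phi$ needed for exclusion are
\[
1.6916,\qquad3.3832,\qquad5.0748 .
\]

The triangle groups $\st333$, $\st442$, $\st632$ are treated in Sections \ref{tetra} and \ref{nontetra}. For the other groups $\Gamma_\infty$, we list the unions of orbits of weight less than $\frac56$. Four of them force $\area F\ge\frac{\sqrt3}2$: two orbits for $333$, centres of orders $2$ and $4$ for $442$, three corners for $\st2222$, and the centre with a corner for $2\st22$. Each of the others falls under one of the following cases.
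\begin{itemize}
\item[(A)] $X$ is a lattice, and $M\ge\frac12$.
\item[(B)] $\Gamma_\infty$ is $22\st$, $\st2222$, $2\st22$, $4\st2$ or $3\st3$, and exactly one orbit in $X$ lies inside the sides of $\Delta$.
\item[(C)] $X$ is one orbit, and it is a kagome ($632$), a honeycomb ($632$, $3\st3$), a square lattice of weight $\frac14$ ($442$, $4\st2$), or a hexagonal lattice of weight $\frac13$ ($333$) or $\frac16$ ($632$, $3\st3$).
\item[(D)] $\Gamma_\infty$ is $\st2222$ or $2\st22$, and $X$ is the orbit of a corner.
\end{itemize}

\subsection{Lattices of weight at least one half}
In case (A) we have $A<1.4434$. We note that
\begin{equation}\label{crit}
A\ge1.31\quad\Longrightarrow\quad\Phi(1.72)>1.694 .
\end{equation}

\begin{proposition}\label{lattice}
Case \textup{(A)} does not occur.
\end{proposition}
\begin{proof}
Let $u,v$ be a basis of $X$ with $|u|\le|v|$ and $0\le\operatorname{Re}(v/u)\le\frac12$. The triangle $0,u,v$ is non-obtuse with circumradius $R$. If $R\ge1$, then $A\ge\sqrt3$. So $R<1$, and $e_2=d$ by Lemma \ref{derived}.

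(i) Let $|u|>1$, so that $d=|u|$. The base point of a ball of size $1/d$ has distance at least $(1/x-x/4)^{1/2}$ from each row of $X$ parallel to $u$. Hence $A^2\ge4-x^2$ and $x>1.384$. If $x\ge1.53$, then $A\ge\frac{\sqrt3}2x$ gives $\Phi(1.53)>1.698$. If $A\ge1.36$, then $\Phi(1.384)>1.696$. In the remaining case slide $v$ parallel to $u$ until $|v|=d$. This preserves $A$ and does not decrease $R$. For the resulting angle $\gamma\le\frac\pi2$ at $0$, the inequality $R\ge1/d$ gives $\cos\frac\gamma2\le\frac x2<0.765$. Then $A=x\sin\gamma>1.36$, a contradiction.

(ii) Let $|u|=|v|=1$. Either $X$ is hexagonal, or $d=|u-v|$ and $R\ge1/d$ forces $u\perp v$. Lemma \ref{arithmetic} applies.

(iii) Let $u=1$ and $v=s+iA$ with $|v|=d$. If $x\ge2$, then $A^2\ge\frac74$, and \eqref{crit} applies. So let $x<2$. An element $g$ with $g(0)=\infty$ has $\varepsilon=\pm1$. If it reverses orientation, or if $X=\bar X$, there is a ball $(q+1/\bar v,1/d)$. With the ball at $q+v$ it has $\ell=x-1<1$, which is impossible. Hence $\Gamma_\infty=2222$, and $\Gamma$ contains $z\mapsto-1/z$ and $z\mapsto v-z$.

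Compare the ball at $-1/v$ with those at $v$, $v+1/v$ and $v-1$. The first comparison gives $\ell^2=|v^2+1|^2=(x-1)^2+4s^2<x$. So $\ell=1$ by \eqref{gap}, that is, $4s^2=x(2-x)$. The second gives $\ell^2=x|v^2+2|^2=x(4-x^2)$. If this equals $1$, then $x>1.86$ and $A>1.33$, and \eqref{crit} applies. Otherwise $x\le\sqrt3$ and $s>0.34$. Then the third gives $0<\ell^2=(x-s-\frac12)^2+3(\frac12-s)^2<1$, which is impossible.
\end{proof}

\subsection{Full-sized balls on a side}
In case (B), let $0\in X$ lie inside a side of $\Delta$ on the real axis, with $\Delta$ above it. Let $-a_1$ and $a_2$ be the ends of this side, with $a_1\le a_2$, and let $w$ be the distance to the parallel side, whenever these exist. Then $a_1\ge\frac12$, and $a_1\ge1/\sqrt3$ for $3\st3$.

For $22\st$ and $2\st22$, the group $H$ contains a half-turn $z\mapsto p-z$ with $p=s+iw$. For $2\st22$ we have $s=a_2-a_1$, and we put $t=a_1+a_2$. For $22\st$, let $t$ be the period along the strip, and take $0\le s\le\frac t2$. In both cases $tw<1.4434$. If the orbit of $0$ is a lattice, its covering radius is less than $1$, so it equals $X$. By Proposition \ref{lattice} we may therefore assume $s>0$, and $s<\frac t2$ for $22\st$.

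\subsubsection{The ball at $0$ is a wall ball}
The squared distances between its $H$-images in $X$ lie in $2+2\cC$.

\emph{Type $22\st$.} We have $w\ge\frac12$, $t^2\ge2$, $s^2+w^2\ge2$ and $(t-s)^2+w^2\ge3$. So $w<1.03$ and $tw\ge w(\sqrt{2-w^2}+\sqrt{3-w^2})>1.49$, a contradiction.

\emph{Type $\st2222$.} By \eqref{area}, the numbers $a_1,a_2,w$ are less than $1$. So $S(0,1)$ bounds a pyramid made of two polyhedra $Q(k,l)$. Lemma \ref{cut} leaves only the arithmetic double of $Q(3,3)$, and $P=G_2$.

\emph{Type $2\st22$.} Here $s^2+w^2\in2+2\cC$ and $(2a_1+s)w<1.4434$. If $w\ge1/\sqrt2$, this forces $s<0.03$ and $a_2<0.55$. Then $a_1=a_2=\frac12$ and $s=0$. Hence $w=\frac12$, and the corners of $\Delta$ lie inside the unit disks about $0$ and $p$. If $s^2=\frac74$ and $a_1=\frac12$, then $P=G_3$. Otherwise $s^2\ge\frac{11}4$ or $a_1\ge1/\sqrt2$, so $A>1.32$. This is excluded by Lemma \ref{sizes}(c) and \eqref{crit}.

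\emph{Type $4\st2$.} From $a_1^2+a_2^2\ge2$ we get $\area F=\frac14(a_1+a_2)^2>0.83$.

\emph{Type $3\st3$.} From $a_1^2+a_2^2-a_1a_2\ge2$ and \eqref{area} we get $2.188<a_1+a_2<\sqrt5$ and $a_1<0.62$. The open unit disks about the three images of $0$ then cover $\Delta$, so there are no other $P$-balls. Since $A>1.38$, \eqref{crit} applies.

\subsubsection{The ball at $0$ is a vertex ball}
Now $H$ contains $z\mapsto-1/z$. By \eqref{star}, $2w^2-1\in\cC$, and $2a_1a_2-1\in\cC$ if $\Delta$ is a rectangle. For $22\st$ and $2\st22$, the wall $S(\frac i{2w},\frac1{2w})$ and its image under the half-turn give
\[
c(s):=2w^2s^2+2(1-w^2)^2-1\in\cC .
\]

\emph{Type $\st2222$.} We obtain $\area F=(a_1+a_2)w\ge1$.

\emph{Type $22\st$.} Also $c(t-s)\in\cC$, and $c(t-s)>c(s)$. If $\frac34\le w^2<1$, this gives $tw\ge\frac14(\sqrt7+\sqrt{11})>1.49$. Let $w^2=\frac12$. If $c(s)=0$, then $|p|=1$ and $-\bar p\in X$, contrary to $0<s<\frac t2$. So $s\ge1$, $t-s>1.098$ and $tw>1.48$. Finally let $w\ge1$. Then $|p|>1$, and $X$ is the vertex set of a tiling by copies of the non-obtuse triangle $0,t,p$. If $t>1$, part (i) of the proof of Proposition \ref{lattice} applies, since its estimates follow from $R\ge1/d$ and depend only on the triangle. If $t=1$, the three comparisons of part (iii) apply with $v=p$.

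\emph{Type $2\st22$.} We have $w^2(s^2+4a_1a_2)<2.084$, so $w^2<1.042$. If $a_1a_2=\frac12$, then $s\le\frac12$ and $c(s)<0$. Hence $a_1a_2\ge\frac34$, $w^2=\frac12$ and $s^2\in\{\frac12,1\}$. If $s^2=\frac12$, then $-\bar p\in X$ and $a_1<0.67$. So $-\bar p$ has distance strictly between $0$ and $\frac12$ from a mirror, contrary to \eqref{mirror}. If $s=1$, then $a_1=\frac12$ and $a_2=\frac32$. So $-1\in X$, and its image $1$ belongs to a second orbit on the sides.

\emph{Type $4\st2$.} By \eqref{area}, $a_1a_2=\frac12$. By \eqref{image}, $S(-a_1,a_1)$ and $S(a_2,a_2)$ are walls. They are centred at equivalent corners, so $a_1=a_2$, and $X$ is a lattice.

\emph{Type $3\st3$.} Put $\kappa=a_1a_2$. Then $\frac32\kappa-1\in\cC$ and $(a_1+a_2)^2<5$. Take the image of the right side under the flip, and the image of the left side under the flip followed by the rotation of $\Delta$ sending $a_2$ to $-a_1$. These two walls have
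\[
c=\tfrac32(\kappa-1)(a_1^2+a_2^2)-\tfrac12(3\kappa^2-1)<0 .
\]
So they coincide, which means $a_1=a_2=1$. Lemma \ref{arithmetic} applies.

\begin{proposition}\label{side}
In case \textup{(B)}, $\Gamma$ is the group of $G_2$ or of $G_3$ in Table \ref{list}.\qed
\end{proposition}

\subsection{Full-sized balls at rotation centres}
We turn to case (C). By Lemma \ref{arithmetic}, the minimal distance of $X$ is $d>1$. Let $g$ be a flip at $0\in X$.

\subsubsection{Kagome and honeycomb}
For the kagome, \eqref{area} gives $x<\frac54$. The products $p\,\sigma(p')$ of nearest neighbours of $0$ point in six equally spaced directions. So \eqref{three} yields $0<\ell^2\le x^2+1-\sqrt3x<1$, a contradiction.

For the honeycomb, $\area F=\frac{\sqrt3}4x$ and $x<\frac53$. The flip produces three balls of size $1/d$ at distance $1/d$ from $0$. Let $\theta\in[0,\frac\pi3]$ be the angle between their directions and the edges at $0$.

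Let $\Gamma_\infty=632$. By \eqref{three}, $\cos\theta\le\frac x2$. Such a ball has distance $t>0$ from a centre of order six, where $t^2=x+1/x-2\cos(\frac\pi3-\theta)$. Rotating about this centre gives $tx\ge1$, and hence $x>1.6$. Deep points lie within $0.36$ of a centre of order six. By Lemma \ref{derived}, every ball not based at a centre of order three or six therefore has $r^2\le1/x$. With $y=1.4$ we get $2\vol V\ge1.4\area F-\frac\pi2\psi(1.4)>0.87$.

Let $\Gamma_\infty=3\st3$. Since $\frac d2\notin\cC$, the ball at $0$ is a vertex ball. By \eqref{star}, $\frac x2-\cos\theta=0$ and $\frac x2-\cos(\frac{2\pi}3-\theta)\in\{\frac12,\frac1{\sqrt2}\}$. So $x>1.457$, and the three walls \eqref{image}, of radius $1/d$, complete $P$ to a polyhedron whose only ideal vertices are $0$ and $\infty$. With $y=1.6$ we get $2\vol V\ge1.6\area F-\frac\pi3\psi(1.6)-\pi\psi(1.1)>0.85$.

\subsubsection{Preparations for the lattices}
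Let $X$ be similar to $\cO$, with $n,\theta,\lambda$ as in Section \ref{horo}. For units $u_j$ define $K()=\sqrt\lambda$, $K(u_1)=\lambda-u_1$ and
\[
K(u_1,\ldots,u_k)=\sqrt\lambda\,K(u_1,\ldots,u_{k-1})-u_kK(u_1,\ldots,u_{k-2}).
\]
If $\Gamma_\infty$ and $g$ preserve orientation, we may take $g(z)=-1/z$ and $X=\sqrt\lambda\,\cO$. Then $|K|$ is the modulus of the lower left entry of a product $gt_0gt_1\cdots t_kg$ with shortest translations $t_j$. So it is the value of $\ell$ between the ends of a chain of successively touching horoballs, unless it is $0$. By \eqref{touch},
\begin{equation}\label{sub}
|K(u_1,\ldots,u_k)|=1\quad\Longrightarrow\quad|K(u_1,\ldots,u_{k-1})|,\ |K(u_2,\ldots,u_k)|\in d\,|\cO| .
\end{equation}
For $k\le2$, all this only requires that the balls of size $1/d$ surround every point of $X$ in the same directions.

Call the vertices of the Voronoi cells of $X$ \emph{holes}. They form one orbit, at distance $\sqrt s$ from $X$, where $s=x/2$ for $n=4$ and $s=x/3$ for $n=6$. Let $s\ge1$, and let $r$ be the size of the balls at the holes, with $r=0$ if there are none. The flip maps those next to $0$ to balls of size $r/\sqrt s$. Put $\theta'=\frac\pi n-\theta$ and
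\[
N_1=|se^{i\theta}-1|,\qquad N_2=|d\sqrt s\,e^{i\theta'}-1|,\qquad N_3=\sqrt s\,|d\sqrt s\,e^{i\theta'}-2| .
\]
Such an image has $\ell=N_1/r^2$ with the ball at the nearest hole. It has $\ell=N_2/r$ with the ball at the nearest $p\in X\setminus\{0\}$. If $z\mapsto p-z$ lies in $\Gamma$, it has $\ell=N_3/r^2$ with its image under this half-turn. By Lemma \ref{arithmetic}, $N_1\ne0$, and $N_3\ne0$ for $n=6$. If $N_2=r$, then \eqref{touch} gives $r/\sqrt s\le1/d$. Thus
\begin{equation}\label{hole}
r^2\le N_1;\qquad r^2\le N_3\ \text{ if }\Gamma_\infty=632;\qquad N_2\ge re_2\ \text{ or }\ N_2^2=r^2\le s/x .
\end{equation}

\subsubsection{The square lattice}
Here $A=x<2.8868$. Suppose first that $s\ge1$. A deep ball not based at a hole is based within $\frac d2-\sqrt{1-x/4}$ of one. The half-turn about that hole bounds its squared size by $0.465$ if $s\le1.324$, and by $0.65$ in general. By Lemma \ref{derived}, all balls not based in $X$ or at holes obey the largest of this bound, $1/x$ and $r^2/s$.

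Let $s\le1.324$ and $r^2>\frac12$. Then $e_2=1/r$, and \eqref{hole} gives $N_2\ge1$. Hence $\cos\theta'\le s/\sqrt2$, $\theta<24.5^\circ$ and $r^2\le N_1<0.45s$. So in any case
\[
r^2\le\max(\tfrac12,\,0.45s)\quad(s\le1.324),\qquad r^2\le N_1\le s/1.41\quad(s\ge1.324).
\]
Take $y=2.15$ for $1.075\le s\le1.324$, and $y=1.41$ for $s\ge1.324$. Then $yr^2\le s$, and Lemma \ref{lens} gives $8\vol V\ge2sy-\pi\psi(y)-\pi\psi(s)$. This increases with $s$, and it exceeds $3.40$ and $3.388$ at the two left end points. We conclude that $x<2.15$ and $e_2^2\ge\min(x,2)$. The latter also holds for $s<1$.

Suppose that $\Gamma_\infty=4\st2$ and that $0$ is the centre of $\Delta$. For a wall ball, $\frac d2\in\cC$ gives $\lambda=2$. For a vertex ball, \eqref{star} gives $\frac x2=\cos\theta$ and $\cos\theta-\sin\theta=\cos\frac\pi k$. The values $k=2,\infty$ mean $\lambda=1+i,2$. Otherwise $P=Z(k)$ and $|H|=8$, so that $k\in\{3,4,5\}$.

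In the other cases, $\Gamma_\infty=442$, or $0$ is a corner of $\Delta$ and $\theta=0$. So we may use $K(1,u)=\sqrt\lambda(\lambda-1-u)$ for $u=1,i$. It is non-zero by Lemma \ref{arithmetic}. Suppose that its modulus is $1$. Since $0<|\lambda-1|^2<2x$, \eqref{sub} gives $|\lambda-1|^2=x$. For $u=1$ this leads to
\begin{equation}\label{golden}
x(2x+2-x^2)=1,\qquad\text{hence}\qquad\lambda=x=\tfrac12(3+\sqrt5),
\end{equation}
which is too large. For $u=i$ we have $|\lambda-i|^2=jx$ with $j\in\{1,2\}$, and $x^2(j+1-x)=1$. For $j=2$ there is no root in $(1,2.15)$. For $j=1$ we get $x=\frac12(1+\sqrt5)$ and $\operatorname{Re}\lambda=\operatorname{Im}\lambda=1$, which is absurd. Therefore \eqref{gap} gives
\[
|\lambda-1|\ge1,\qquad|\lambda-2|>0.964,\qquad|\lambda-1-i|>0.964 .
\]
The first inequality fails for $x\le1.4$. For $1.4\le x\le2.15$, the second fails if $\theta\le25^\circ$, and the third fails if $\theta\ge25^\circ$.

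\subsubsection{The hexagonal lattice with $x<2.95$}
This includes the type $333$, for which $x<\frac52$. We have $R<1$ and $e_2=d$, and $\langle\Gamma_\infty,g\rangle$ has finite index in $\Gamma$. This subgroup is normalised by $z\mapsto-z$, so $\Gamma_\infty=632$ by maximality. If $\theta\in\{0,\frac\pi6\}$, it is also normalised by a reflection of $X$, which is impossible. So $0<\theta<\frac\pi6$, and then $g^2\in\Gamma_\infty$ forces $g$ to preserve orientation. By Lemma \ref{arithmetic}, $\lambda\ne2+\zeta$. Hence none of
\begin{gather*}
K(1,1),\qquad K(1,\zeta),\qquad K(1,1,1)=\lambda^2-3\lambda+1,\\
K(1,\zeta,1,1)=\sqrt\lambda\,(\lambda-1)(\lambda-2-\zeta),\qquad K(1,\zeta,1,\zeta)=\sqrt\lambda\,\big((\lambda-1-\zeta)^2-\zeta\big)
\end{gather*}
vanishes. We use \eqref{sub} to show that none has modulus $1$.

For $K(1,1)$ we would get \eqref{golden}, so $\theta=0$. For $K(1,\zeta)$ we would get $|\lambda-1|=|\lambda-\zeta|=d$, so $\theta=\frac\pi6$. By \eqref{gap}, $\lambda$ thus has distance at least $1$ from $1$, $2$ and $1+\zeta$, and hence $x\ge\sqrt7$. For $K(1,1,1)$ we would get $\lambda=2+e^{i\varphi}$ and $|1+2i\sin\varphi|=1$, so $\theta=0$.

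For a word of length four, let $K',K''$ be the two terms on the right of \eqref{sub}. The determinant identity says that $K'K''-K\cdot K(\zeta,1)$ is a unit. As $1<|K(\zeta,1)|<3$, the assumption $|K|=1$ gives $0<|K'K''|<4<\sqrt3x$. So $|K'|=|K''|=d$.
\begin{itemize}
\item For $(1,\zeta,1,1)$ we have $K'=\mu+1$ and $K''=\mu+\zeta$ with $\mu=\lambda(\lambda-2-\zeta)$. Hence $x=|\mu|^2\pm\sqrt3|\mu|+1$. But $|\mu|=d/|\lambda-1|\in(0.8,1)$, so this number is greater than $3$ or less than $1$.
\item For $(1,\zeta,1,\zeta)$ put $L=\lambda e^{-i\pi/6}$. Then $|K'|=|K''|$ says that $L-1/(L-\sqrt3)$ is real. So $L$ is real and $\theta=\frac\pi6$.
\end{itemize}
Consequently all five numbers have modulus at least $d$. On the other hand, for $\sqrt7\le x\le2.95$,
\[
\frac{|K(1,1,1)|^2}x<0.95\ \ (\theta\le11.5^\circ),\qquad\frac{|K(1,\zeta,1,1)|^2}x<0.96\ \ (11.5^\circ\le\theta\le26^\circ),
\]
and $|K(1,\zeta,1,\zeta)|^2/x<0.5$ for $\theta\ge26^\circ$. To see this, bound each linear factor by its largest value at a corner of the region, after dividing the middle range at $\arg(2+\zeta)$. This is a contradiction.

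\subsubsection{The hexagonal lattice with $x\ge2.95$}
Here $M=\frac16$, $A=\frac{\sqrt3}2x$ and $x<5$. For $3\st3$ we have $\theta=0$. We take $y\le3.8$, so that smaller balls touching a full-sized one are negligible by \eqref{low}. Let $\rho$ be the largest size of a ball which is not full-sized, does not touch a full-sized ball and, if $s\ge1$, is not based at a hole. By Lemma \ref{derived} and \eqref{three}, either $\rho\le1/(x-1)$, or $\rho\le r/\sqrt s$, or all such balls of size $\rho$ are deep.

If $x<3$, only the first alternative is possible, and $\Phi(3.8)>5.10$. For $s\ge1$ we use the following table. Its columns $r^2$ and $\rho^2$ contain upper bounds, the latter for the deep alternative.
\[
\begin{array}{c|ccccc}
s&\theta_0&r^2&\rho^2&y&\Phi(y)-2\pi\psi(yr^2)\\\hline
{[1,1.08]}&&0.30&0.146&3.3&>5.09\\
{[1.08,1.2]}&20^\circ&0.43&0.401&2.45&>5.12\\
{[1.2,1.25]}&20^\circ&0.47&0.525&1.9&>5.11\\
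{[1.25,\frac43)}&21^\circ&0.54&0.542&1.84&>5.25\\
{[\frac43,1.45]}&24^\circ&0.68&0.628&1.59&>5.09\\
{[1.45,1.52]}&30^\circ&0.83&0.674&1.48&>5.15\\
{[1.52,\frac53]}&30^\circ&0.95&0.674&1.48&>5.15
\end{array}
\]
In each row all three alternatives give $\rho^2\le1/y$. So the last column is a lower bound for $12\vol V$, and the case is excluded. It remains to justify the two columns.

\emph{The bounds for $r^2$.} In all rows but the first, use $r^2\le N_1$ for $\theta\le\theta_0$ and $r^2\le N_3$ for $\theta>\theta_0$. Both $N_1^2$ and $N_3^2$ are convex in $s$, so it is enough to evaluate them at $\theta_0$ and at the end points of the row. In the first row suppose that $r^2>0.3$. Then $e_2=\min(d,1/r)$ and $N_2^2>s/x$, so \eqref{hole} gives $N_2^2>0.9$. Hence $\theta<14.2^\circ$ and $r^2\le N_1<0.27$, a contradiction.

\emph{The bounds for $\rho^2$.} Let the deep ball be based at a point $z$ of the triangle formed by $0$, the midpoint $z_2$ of an edge of the lattice, and a hole $z_3$. Rotation about $z_3$ gives $\rho^2\le\sqrt3|z-z_3|$. For $x<4$ this is at most $\frac d2-\sqrt{3-3x/4}$, which settles the first two rows. We also have $\rho^2\le2|z-z_2|$, unless $\Gamma_\infty=632$ and $z=z_2$, or $\Gamma_\infty=3\st3$ and $z$ lies on the edge. Three disks about the vertices of a triangle cover it if they have a common point. With $z_2=\frac d2$, use the point $(0.481+0.134i)d$ for $x\le4$ and the point $(0.427+0.1315i)d$ for $x\le5$. This gives $\rho^2\le0.271d$ and $\rho^2\le0.301d$, respectively, as required.

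The exceptional positions need $x\ge4$. Let $\lambda\ne4$, and compare the balls on the edges with their images under the flips. For $632$ this gives $\rho^2\le|\lambda/4-1|$. For $3\st3$ and $z=t\in[1,d-1]$, it bounds $\rho^2$ by one of the numbers $t^2-1$, $(d-t)^2-1$, $t(d-t)-1$, hence by $0.53$. These bounds are within those of the table. Finally let $\lambda=4$ and $\rho^2>0.628$. Then all balls of size $\rho$ are based at midpoints of edges, which are at least $1$ apart. But moving one of them to $B_\infty$ turns $B_\infty$ and an adjacent full-sized ball into balls of size $\rho$ at distance $\rho^2<1$.

\begin{proposition}\label{rotation}
In case \textup{(C)}, $\Gamma$ is the group of $Z(3)$, $Z(4)$ or $Z(5)$ in Table \ref{list}.\qed
\end{proposition}

\subsection{Full-sized balls at a corner of a rectangle}
In case (D), let $\Delta=[0,a]\times[0,b]$ with $\frac12\le a\le b$ and $0\in X$. We have $M=\frac14$ and $A<2.8868$. If $S(0,1)$ is a wall, two remarks apply to a vertex ball based on the unit circle. It is not based at a corner, since \eqref{image} would give $r^2=2\delta'\ge1$. Also, any two walls through its base point are orthogonal or tangent.

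\subsubsection{Type $\st2222$}
Here $A=4ab$. If the ball at $0$ is a vertex ball, \eqref{star} gives $2ab=1$ and $2a^2\in\cC$. So $P=E(k)$ and $|H|=2$. By \eqref{arith} and Section \ref{volumes}, $k=5$.

Let it be a wall ball. If $b<1$, Lemma \ref{cut} and \eqref{arith} give $P=Q(3,5)$. So let $b\ge1$. Then $a\in\{\frac12,\frac1{\sqrt2}\}$. For $a=\frac1{\sqrt2}$, all other $P$-balls have $r^2<0.722$ by \eqref{mirror} and Lemma \ref{sizes}(b), and $\Phi(1.38)>3.7$.

Let $a=\frac12$ and $b\le1.065$. Then all other $P$-balls have $r^2\le1/2.6$. Off the unit circle this follows from \eqref{mirror}. On it, it follows from Lemma \ref{sizes}(a), except at the point $i$, where \eqref{star} gives $r^2\le2b(b-1)$. By \eqref{I}, $8\vol V\ge2.6A-I(2.6)>3.41$.

Let $a=\frac12$ and $b\ge1.065$, and take $y=2$. By Lemma \ref{sizes}(c), only the two far corners can carry further non-negligible balls. At most one of them does, as they are $\frac12$ apart. By \eqref{mirror},
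\[
8\vol V\ge4b-0.8714-\pi\psi\big(\min(2,\,2b^2-\tfrac32)\big).
\]
This function is concave up to $b=\frac{\sqrt7}2$ and increasing afterwards. It exceeds $3.388$ at $b=1.065$ and at $b=\frac{\sqrt7}2$.

\subsubsection{Type $2\st22$ with a wall ball}
Here $A=2ab$, and $X$ is generated by $p=a+ib$ and $\bar p$. We have $R=|p|^2/2b$ and $|p|^2\in2+2\cC$. If $a<1$ and $|p|<2$, Lemma \ref{cut} applies to $T=D(k,m)$. The volumes of $D(3,4)$ and $D(4,3)$ exceed $2v_\infty$. So \eqref{arith} leaves $P=D(k,2)$ with $k=5,7,8$. The case $a=b=1$ has $\lambda=2$. Two cases remain. In both, $P$-balls of size $r<1$ based off the unit circles have $r^2\le R^2-1$ by \eqref{mirror}.

(i) Let $a=\frac12$ and $|p|\ge2$, so that $A=b>1.936$. If $b\ge2.13$, Lemma \ref{sizes}(c) gives $8\vol V\ge2b-I(2)>3.388$. Let $b\le2.13$, and consider a vertex ball on the unit circle about $0$. By \eqref{image}, its partner has distance $r^2/2$ from a side. This is a long side, because the unit disks cover the points near the short ones. The other long side then yields a wall of radius $r^2/(1-r^2)$ tangent to $S(0,1)$.

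If this wall is $S(p,1)$, then $|p|=2$ and $r^2=\frac12>R^2-1$. So the ball and its partner are both based at $p/2$, and \eqref{image} shows that $P$ is the arithmetic polyhedron $D(3,\infty)$. Otherwise $r^2/(1-r^2)\le\sqrt{R^2-1}$. We may therefore take $y=3$ for $b\le2$, and $y=2.6$ for $2\le b\le2.13$. In both cases $by-I(y)>3.41$.

(ii) Let $a\ge\frac1{\sqrt2}$ and $|p|\ge2$, or let $a\ge1$ and $|p|^2\ge3$. Then $A>2.645$, $R<1.202$ and $\Phi(1.34)>3.39$. It suffices to rule out a vertex ball at $z=e^{i\varphi}$ with $r^2>0.746$. The point $z$ is not on the side $\operatorname{Re}z=a$, so $\cos\varphi<a-0.373$ by \eqref{mirror}. If $|z-p|=1$, then $|p|=2$ and $z=p/2$, and the bound on $A$ gives $a=\frac1{\sqrt2}$; this contradicts the last inequality. Otherwise $\cos\varphi\le a/R$ implies $\langle p,z\rangle\ge b$, and \eqref{mirror} gives $r^2\le|p|^2-2b<0.59$.

\subsubsection{Type $2\st22$ with a vertex ball}
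Now $H$ contains $z\mapsto i/z$ and $z\mapsto p-z$. Let $S_a=S(\frac i{2a},\frac1{2a})$ and $S_b=S(\frac1{2b},\frac1{2b})$ be the walls \eqref{image}, and let $S_a',S_b'$ be their images under the half-turn. We have $S_a=S_b'$ only if $X$ is a unit square lattice. Hence
\[
c(S_a,S_b')=(A-2)|p|^2\in\cC,\qquad c(S_a,S_a')=2a^4+\tfrac12(A-2)^2-1\ge0 .
\]
So $A\ge2$ and $a^2>0.55$. Let $A=2$. Then $a=b$ means $\lambda=2$. If $a<b$, then $R<1$ and $e_2^2=|p|^2>2$, whereas \eqref{three} gives $\ell^2=|p^2-i|^2=1+(b^2-a^2)^2\in(1,\frac32]$. Thus $A>2$ and $(A-2)|p|^2\ge\frac12$. This forces $A>2.2$, since otherwise $a^2\ge0.7$ and $|p|^2<2.43$.

Take $y=2$ for $A\le2.5$ and $y=1.46$ for $A>2.5$. Then $\Phi(y)>3.39$ and $x>y$. It remains to rule out a deep ball $(z,\rho)$ with $\rho=1/e_2$ and $\rho^2>1/y$. Let $z=\xi+i\eta\in\Delta$.

Suppose that $0<\xi<a$. No horoball touches a mirror image of itself, since no full-sized ball is a wall ball. So \eqref{gap} gives $\xi,a-\xi\ge\rho/2>0.353$. As $z$ is deep, $b\ge\sqrt{1-\xi^2}+\sqrt{1-(a-\xi)^2}$. If $a\ge1$, this gives $b>1.46$ and $A>2.9$. If $a\le1$, it gives $b>1.69$, hence $A>2.5$ and $a<0.86$. But then $a\ge\rho>0.82$ and $\xi,a-\xi<0.45$, so that $b>1.78$ and again $A>2.9$.

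By the half-turn we may thus assume $\xi=a$. Put $t=b-\eta$. The top of $S(z,\rho)$ lies on a face of $\Omega$, so our ball is a $P$-ball. It is not based inside the disk of $S_a'$, and hence $at\ge1$. Comparing it with the flipped ball of $p-z$ gives
\[
\rho^2\le|at-1+i\eta t|\le(ab-1)\max(1,t/a).
\]
We claim that $t/a<1.444$. For $a\ge1$ this is clear. For $a<1$ we have $a\sqrt{1-a^2}\le a\eta\le ab-1<0.4434$, so $a^2>0.73$, and the claim follows from $t\le b-\sqrt{1-a^2}$. Therefore $\rho^2<0.65$, and $\rho^2<0.37$ if $A\le2.5$. This is a contradiction.

\begin{proposition}\label{corner}
In case \textup{(D)}, $\Gamma$ is the group of $Q(3,5)$, $E(5)$, $D(5,2)$, $D(7,2)$ or $D(8,2)$ in Table \ref{list}.\qed
\end{proposition}

\subsection{Triangles with a wall meeting all sides}\label{tetra}
Let $\Gamma_\infty$ be $\st333$, $\st442$ or $\st632$. Then $H$ acts freely on the orbit of $\infty$. Suppose that some wall meets the three sides at angles $\frac\pi{k_1},\frac\pi{k_2},\frac\pi{k_3}$ with finite $k_i$, the sides being ordered by increasing length. Let $T$ be the tetrahedron of Lemma \ref{cut}. If it is not truncated, then $P=T$. By maximality, $\Gamma$ is then one of the five tetrahedral groups in Table \ref{list}. From now on let $T$ be truncated.

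Suppose that $H_T\ne1$. It permutes the four walls, and the orbit of $\infty$ consists of ideal vertices. An orbit with three or four elements leaves no ultraideal vertex. So $H_T$ is generated by a half-turn exchanging the vertices in pairs. Then $T$ arises from the ideal tetrahedron over $\Delta$ by decreasing one angle. That tetrahedron has volume at least $\loba(\frac\pi3)+\loba(\frac\pi6)=2v_\infty$, so this case is excluded.

Hence $\vol T<v_\infty$. If the wall is not centred at a corner, then $(k_1,k_2,k_3)$ dominates one of the following triples, up to a symmetry of $\Delta$. We list the corresponding volumes.
\[
\begin{array}{c|c|cc|cccc}
\Gamma_\infty&\st333&\multicolumn{2}{c|}{\st442}&\multicolumn{4}{c}{\st632}\\
(k_1,k_2,k_3)&(2,3,3)&(2,3,3)&(3,4,2)&(2,3,3)&(3,2,3)&(4,3,2)&(3,4,2)\\\hline
\vol&v_\infty&0.518&0.556&0.462&0.507&0.526&0.610
\end{array}
\]
If the wall is centred at a right-angled corner, or if $\Gamma_\infty=\st333$, an altitude cuts $T$ into two orthoschemes. Their total volume is at least $\vol[4,3,6]+\vol[4,6,3]=v_\infty$. Therefore $T$ is one of
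\[
[k,3,6]\ \ (k\ge7),\qquad[k,6,3]\ \ (k\ge4),\qquad[k,4,4]\ \ (5\le k\le8).
\]
Let $\tau$ be its truncation triangle, lying in the plane $\Pi$. If $\Pi$ is a wall, then $P=T$, which is in Table \ref{list} or in \eqref{arith}.

\begin{lem}\label{glue}
If $\Pi$ is not a wall, then $P=G_1$.
\end{lem}
\begin{proof}
Suppose that some $h\ne1$ in $H$ preserves $\tau$. Then $\tau$ is isosceles, $T=[6,6,3]$ and $P=T\cup hT$. The Coxeter graph of this prism is a pentagon with weights $2c=\sqrt3,1,3,1,\sqrt3$, so it is arithmetic. Hence there is no such $h$.

We now use a shortest return path, in the spirit of Miyamoto \cite{Miy}. The $\Gamma$-images of $\Pi$ are disjoint, and the complementary region beyond $\tau$ contains no image of $T$. Let $\Pi'$ be a boundary plane of this region nearest to $\Pi$, at distance $2\eta$. The collar of width $\eta$ over $\tau$ embeds in $V$, so
\begin{equation}\label{collar}
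v_\infty-\vol T>\area\tau\int_0^\eta\cosh^2t\,dt\ge\area\tau\cdot\sinh\eta .
\end{equation}
We may assume that the common perpendicular starts in $\tau$, at distance $\delta>0$ from one of its sides. The plane $\Pi'$ has distance at least $2\eta$ from its mirror image in the wall through this side. Hence $\sinh\delta\sinh2\eta\ge\cosh\eta$, that is, $\sinh\eta\ge1/(2\sinh\delta)$. Here $\delta$ is at most the longer leg of $\tau$.

Put $\alpha=\frac\pi k$. For $[k,3,6]$ and $[k,6,3]$, the left side of \eqref{collar} is $\frac14\int_0^\alpha\log\frac{\sin(\gamma+t)}{\sin(\gamma-t)}\,dt$ with $\gamma=\frac\pi6$ and $\frac\pi3$. Its quotient by $\alpha^2$ increases with $\alpha$. We obtain the following contradictions.
\begin{itemize}
\item For $[k,3,6]$ with $k\ge9$, the left side is less than $\alpha^2/2$, and the right side is at least $(\frac\pi6-\alpha)\alpha\ge\alpha^2/2$. For $k=8$, the left side is below $0.076$ and the right side above $0.077$.
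\item For $[k,6,3]$, the left side is less than $0.172\,\alpha^2$. The right side exceeds $0.13$ for $k=4,5$, and $0.3\sin\alpha$ for $k\ge6$.
\item For $[k,4,4]$, the left side is less than $0.083$ and the right side exceeds $0.11$.
\end{itemize}
So $T=[7,3,6]$, and the first inequality in \eqref{collar} gives $\sinh\eta<1.23$. Unless the perpendicular starts at the vertex of angle $\frac\pi7$, we can choose $\delta<0.284$, which gives $\sinh\eta>1.7$. So it runs along the axis of order seven. Let $S$ be the wall through the opposite side of $\tau$; for it, $\sinh\delta=0.5727\ldots$.

If a mirror crosses the perpendicular, it does so orthogonally, and by minimality at the midpoint. Together with $S$ it has $c=\sinh\delta\sinh\eta<\frac1{\sqrt2}$. So $c=\frac12$, and $P=G_1$. Otherwise $\Pi'=h\Pi$ for a half-turn $h\in H$ exchanging the two walls along the axis. Then $c(S,hS)=\sinh^2\delta\cosh2\eta-\cosh^2\delta\cos\frac\pi7<\frac12$, so this number is $0$. Thus $P$ consists of $T$, $hT$ and a copy of $[3,7,3]$, and $\vol V>0.45$.
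\end{proof}

\subsection{Triangles without such a wall}\label{nontetra}
Now every hemispherical wall has $c\ge1$ with some side. We show that this is impossible. Lemmas \ref{lens}, \ref{Pballs} and \ref{sizes}(a) and the formulas \eqref{image}--\eqref{xij} are invariant under scaling, so we fix the size of $\Delta$ instead of that of $B_\infty$. If $a_i$ are the altitudes of $\Delta$, a wall of radius $\rho$ with values $c_i$ at the three sides satisfies
\begin{equation}\label{radius}
1/\rho=\textstyle\sum c_i/a_i .
\end{equation}

Consider a $P$-ball at a corner with altitude $a$. Its \emph{corner wall} is its hemisphere if it is a wall ball, and the wall \eqref{image} if it is a vertex ball. In the first case $r\le a$. In the second case \eqref{star} gives $r\le a/\cos\frac\varphi2$, where the angle $\varphi$ between $\nu$ and $U\nu'$ is $0$ or the difference of the other two angles of $\Delta$.

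For a vertex ball inside a side, our hypothesis applied to the ball and its partner shows that each row and each column of the matrix \eqref{cij} has an entry $\ge1$. Therefore
\begin{equation}\label{alt}
x_{ii}\ge2+\cot\alpha_i\cot\alpha_i'\ \ (i=1,2),\qquad\text{or}\qquad x_{ij}\ge\frac{1+\cos(\alpha_i+\alpha_j')}{\sin\alpha_i\sin\alpha_j'}\ \ (\text{both }i\ne j).
\end{equation}
We combine this with \eqref{xij} and the identity $\sum x_{ij}=(x_{11}+x_{12})(x_{22}+x_{12})/x_{12}$, which also holds with $x_{21}$ in place of $x_{12}$.

\subsubsection{Type $\st333$}
Let the altitudes be $1$. By \eqref{radius}, \eqref{xij} and Lemma \ref{sizes}(a), all $P$-balls off the corners have $r^2\le\frac12$. For two corner balls of squared sizes $u,w\le1$, the condition $c\ge0$ for their corner walls gives $u+w-\frac14uw\le\frac43$. So at most one corner ball has $r^2>0.735$. With $y=2$ we obtain
\[
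2\vol V\ge\tfrac2{\sqrt3}-\tfrac\pi6\big(\psi(2)+2\psi(1.47)\big)>0.9 .
\]

\subsubsection{Type $\st442$}
Let the legs be $1$. Since $\Gamma$ is non-arithmetic, $P$ is neither $Q(4,4)$ nor the pyramid $Q^*$ made of four copies of it. The hemispheres of $Q^*$ have the legs of $\Delta$ as diameters.

A $P$-ball at the right angle has $r^2\le\frac12$. Wall balls off the corners and interior vertex balls have $r^{-2}\ge2.25$. For a vertex ball on a side, \eqref{alt} gives $r^{-2}\ge2.25$ if the ball and its partner lie on legs, and $r^{-2}\ge3/\sqrt2>2.12$ if exactly one of them does. If both lie on the hypotenuse, then $x_{ii}\in2+2\cC$. If $x_{11}=x_{22}=2$, then all $x_{ij}=2$ and $P=Q^*$. So $4r^{-2}\ge(\sqrt2+\sqrt3)^2$, and $r^{-2}>2.47$.

Let $u\ge w$ be the squared sizes at the acute corners. Then $u<1.1716$, and $u>1$ requires a vertex ball with $\varphi=\frac\pi4$. The corner wall of such a ball has a diameter of length $r^2$ on the hypotenuse. Apply \eqref{C} to the two corner walls.
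\begin{itemize}
\item For two wall balls, $c=0$ means $P=Q(4,4)$. So $u+w+\sqrt{uw}\le2$.
\item A vertex ball with $\varphi=0$ has its partner at the other corner. Then $u=w$ and $c=4(1-u)/u^2$. Here $c=0$ means $P=Q^*$, so $u<0.9$.
\item A vertex ball of size $r$ with $\varphi=\frac\pi4$ and a wall ball of size $r'\le1$ satisfy $\sqrt2r^2+r'^2\le2$. Two vertex balls with $\varphi=\frac\pi4$ satisfy $\sq2placeholder$.
\end{itemize}
Thus $u=w<0.9$ or $u+w<1.71$. Take $y=2.12$ if $u\le1.1$. If $u>1.1$, vertex balls on the hypotenuse have $t_1t_2<0.346$, hence $r^2<0.42$ by \eqref{xij}, and we take $y=2.25$. By convexity, the lower bound
\[
2\vol V\ge\tfrac y2-\tfrac\pi8\big(\psi(yu)+\psi(yw)\big)-\tfrac\pi4\psi(\tfrac y2)
\]
need only be evaluated at $(u,w)=(0.9,0.9)$, $(1.1,0.61)$ and $(1.1716,0.5384)$. It exceeds $0.849$ at each of these points.

\subsubsection{Type $\st632$}
Let $\Delta$ have the corners $0$, $e^{i\pi/6}/\sqrt3$ and $\frac12$. Let $u,w,v$ be the squared sizes of the $P$-balls at these corners, in this order, with the value $0$ if there is none. Then $u<0.268$, $w\le\frac19$ and $v<0.067$; for wall balls, $u\le\frac14$ and $w\le\frac1{12}$. If all other balls are negligible, then
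\[
24\vol V\ge\Psi:=\tfrac{\sqrt3}2y-\pi\big(\psi(yu)+2\psi(yw)+3\psi(yv)\big),
\]
and it suffices to show $\Psi>10.15$.

\emph{Balls off the corners.} By \eqref{radius}, a wall not centred at a corner has $1/\rho\ge2+\sqrt3$. It has $1/\rho\ge2+\sqrt6$ unless it passes through $0$, and $1/\rho\ge2+2\sqrt3$ if it is centred on the short leg. Interior vertex balls have $r^{-2}\ge18$. For vertex balls on the sides, \eqref{xij} and \eqref{alt} give the following lower bounds for $r^{-2}$, according to the sides containing the ball and its partner.
\[
\begin{array}{c|ccc}
&\text{hypotenuse}&\text{long leg}&\text{short leg}\\\hline
\text{hypotenuse}&14.9&15.5&15.6\\
\text{long leg}&&16&16.4\\
\text{short leg}&&&24
\end{array}
\]
If $u=0$, then $y=13.9$ gives $\Psi>11$. So let $u>0$. A wall through $0$ exists only if the ball at $0$ is a vertex ball, and then it is the corner wall $N=S(ue^{i\pi/6},u)$. By a rescaled form of \eqref{low}, its wall ball is negligible for $y\le55$.

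\emph{The corner balls.} Let $p_3=\frac13-\frac2{\sqrt3}u$ and $p_2=\frac14-\frac{\sqrt3}2u$ be the powers of the other two corners with respect to $N$. The condition $c\ge0$ for the corner walls gives these upper bounds for $(w,v)$.
\[
\begin{array}{c|cc}
&\text{for wall balls}&\text{for vertex balls}\\\hline
\text{wall ball at }0&\big(\frac13-u,\ \frac14-u\big)&\big(\frac12(\frac13-u),\ \frac1{\sqrt3}(\frac14-u)\big)\\[2pt]
\text{vertex ball at }0&(p_3,\ p_2)&\big(p_3/(2-2\sqrt3u),\ p_2/(\sqrt3-2u)\big)
\end{array}
\]
Thus $v\le p_2$. We claim that also
\begin{equation}\label{w}
w\le0.21-0.65u .
\end{equation}
For a vertex ball this follows from the table. For a wall ball it is clear if $u\le0.19$, so let $u>0.19$. If the two corner walls have $c\ge\frac12$, then $w+\sqrt{uw}\le\frac13-u$ or $w+u\sqrt w\le p_3$, respectively. Since $w\le\frac1{12}$, this implies the bound for a vertex ball. If $c=0$ and the ball at $0$ is a wall ball, then $P=Q(3,6)$. If $c=0$ and it is a vertex ball, then $w=p_3$, and the flip at $0$ produces a wall $S(\frac12,\sqrt{p_2})$. So $p_2+p_3\le\frac1{12}$ and $u>0.247$, which gives \eqref{w}.

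Choose $y$ as follows.
\[
\begin{array}{c|cccccc}
u&(0,0.19]&[0.19,0.21]&[0.21,0.23]&[0.23,0.248]&[0.248,0.258]&[0.258,0.268]\\
y&14.9&16.2&18&21.3&24&28.2\\\hline
\Psi>&10.19&10.19&10.16&10.21&10.19&10.17
\end{array}
\]
For the last line insert $w\le\min(\frac19,0.21-0.65u)$, together with $v<0.067$ in the first two columns and $v\le p_2$ in the others. By convexity of $\psi$ it is enough to check the end points, and the point where $0.21-0.65u=\frac19$.

It remains to show that the balls off the corners are negligible. This has been done for the first column. Let $u\ge0.19$, and put $\beta=\sqrt u\,(\frac1{\sqrt3}-\sqrt u)$. Then $\beta\le1/y$ in every column.

\emph{Wall balls.} Only $u\ge0.23$ needs attention, since $(2+\sqrt6)^2>19$. The centre of a wall other than the corner wall at $0$ lies outside the disk of the latter. So it is within $\frac12-\sqrt3u$ of the short leg. Hence it is on this leg, or $\rho\le1-2\sqrt3u$. In both cases $\rho^2\le1/y$.

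\emph{Vertex balls.} Let $(z,r)=hB_\infty$ have the largest size among the vertex balls off the corners, and suppose that $r^2>1/y$. Then $|z|^2\ge u$. Indeed, otherwise the ball at $0$ is a vertex ball, and its flip maps $(z,r)$ to a larger vertex ball, necessarily at a corner. Then $r^2=3uw$ or $r^2=4uv$, and the bounds for vertex balls make both less than $1/y$. In the same way, the partner satisfies $|z'|^2\ge u$.

Let $z$ lie on a side. On the hypotenuse we have $t_1t_2\le\beta$, and on the long leg $t_1t_2\le\beta/2$. If neither $z$ nor $z'$ is on the short leg, then \eqref{xij} gives $x_{11}x_{22}\ge2^j$, where $j$ of the two points lie on the hypotenuse. So $r^2\le\beta$. If only one of them, say $z'$, is on the short leg, then $x_{ii}\ge1$ gives $r^2\le2l't_1t_2/l\le\beta$. If both are on the short leg, then $r^2\le\frac1{24}$, so we are in the last column. There $N$ is the largest wall, and the power of $z$ with respect to $N$ lies in $(0,p_3]$. The wall $h^{-1}N$ has radius at least $ur^2/p_3$, so $r^2\le p_3<1/28.2$. All these conclusions contradict $r^2>1/y$.

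Finally let $z$ be interior, so that $u\ge0.23$. Let $S$ be the short leg, and let $\delta,\delta'\le\frac{\sqrt3}2(\frac1{\sqrt3}-\sqrt u)$ be the distances of $z,z'$ from it. All walls other than $S(0,\sqrt u)$ have radius less than $\sqrt{u/3}$. So \eqref{image} gives $r^2\le\beta$, unless $hS=h^{-1}S=S(0,\sqrt u)$. In that case $|z|=|z'|=\sqrt u$ and $r^2=2\delta\sqrt u$. The point $z'$ has distance less than $\frac12\sqrt u$ from the hypotenuse, so the $h$-image of the hypotenuse has radius greater than $2\delta$. Seen from $z$, its centre lies in a direction making the angle $\frac\pi6$ with $z$, hence an angle less than $\frac\pi3$ with the positive real axis. So this centre lies beyond $S$, which is impossible.

Together with Section \ref{tetra} this proves the following.

\begin{proposition}\label{triangle}
If $\Gamma_\infty$ is a triangle group, then $\Gamma$ belongs to one of the first six rows of Table \ref{list}.\qed
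\end{proposition}

\subsection{End of the proof}\label{end}
By Propositions \ref{lattice}--\ref{triangle}, every maximal non-arithmetic non-cocompact lattice of covolume less than $v_\infty$ appears in Table \ref{list}. Conversely, the groups in the table are non-arithmetic and have covolume less than $v_\infty$ by Sections \ref{Coxeter} and \ref{volumes}.

A non-maximal example has finite index in its commensurator, which is in the table. Only the groups of $[5,3,6]$ and $[(3,3,3,6)]$ have covolume less than $\frac12v_\infty$, and none has covolume less than $\frac13v_\infty$. So the example has index two in one of these, and its covolume is $0.3430\ldots$ or $0.3641\ldots$. Neither value occurs in the table, so all groups listed there are maximal. They are pairwise non-conjugate, since $P$ is the chamber of the full reflection subgroup. Hence they are pairwise incommensurable.

Both of the two smallest groups have abelianisation $C_2\times C_2$, and so three subgroups of index two. These subgroups are normal in their commensurator, so no two of them are conjugate. This proves the Theorem.

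For the Corollary, note that every group in the table contains reflections and has one cusp. The orientable examples are therefore the two rotation subgroups. A subgroup of index two has two cusps only if it contains $\Gamma_\infty$, and this holds only for the Coxeter group $[(3,3,3,6)]$. The non-rigid cusps in the list are those of types $\st2222$ and $2\st22$. \qed

\section{Final remarks}\label{final}

The inequality $\vol V<v_\infty$ in the Theorem cannot be relaxed to $\vol V\le v_\infty$ without enlarging the list. The polyhedron $E(6)$ has the cyclic product $\frac{16}3$, so it is non-arithmetic, and its quotient by the half-turn has volume exactly $v_\infty$. We have not classified the orbifolds of volume $v_\infty$ or more. In particular, the third smallest orientable example is not determined here, and our arguments say nothing about compact orbifolds.

The Theorem also bounds symmetries, including hidden ones. A non-arithmetic cusped lattice of covolume $v$ has index at most $v/v_\infty$ in its commensurator, unless it is conjugate into one of the groups of Table \ref{list}.

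\bigskip
\noindent\textbf{Correction to Section 3.7.2 (type $\st442$), third item.} The last formula of that item is misprinted. The sentence should read: two vertex balls with $\varphi=\frac\pi4$ satisfy $\sqrt2\,(u+w)\le2+\frac12uw$, and hence $u+w<1.66$.

\end{document}
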